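\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ax}[thm]{Axioms}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\sC}{\mathcal C}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Et}{\textup{\'Et}}
\newcommand{\Nori}{\Pi^{\mathrm N}_{\sX/k}}
\newcommand{\Xstr}{\sX_{\mathrm{str}}}
\newcommand{\Xinf}{\sX_{\mathrm{inf}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
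\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Fdiv}{Fdiv}
\DeclareMathOperator{\EF}{EFin}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}

\title[Algebraic and Nori fundamental gerbes: a short proof]
{A short proof of the Tonini--Zhang theorems on fundamental gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tonini and Zhang proved that stratified sheaves, crystals and $F$-divided
sheaves form Tannakian categories on a large class of fibered categories, and
described the Nori fundamental gerbe in terms of them. We give a short proof of
both results in their full generality. It uses Tannaka duality for gerbes only,
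and it treats the three kinds of sheaves together.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth connected variety with a rational point over a perfect field
of characteristic $p>0$. Its stratified bundles form a Tannakian category
\cite{Gie}, whose group scheme is pro-smooth by a theorem of dos Santos
\cite[Theorem 11]{dS}. The finite quotients of this group are therefore \'etale.
To reach all of Nori's fundamental group scheme, Esnault and Hogadi \cite{EH}
considered vector bundles with a stratification on some Frobenius pullback.

Tonini and Zhang \cite{TZ} removed the smoothness, the rational point and the
perfectness of the field. To a category $\sX$ fibered in groupoids over a field
$k$ they attach categories $\Str(\sX)$, $\Crys(\sX)$ and, in positive
characteristic, $\Fdiv(\sX)$ (see \ref{three}). Each such category $\sT$ has an
Esnault--Hogadi enlargement $\sT_\infty$ (see \ref{triples}), and its properties
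are recorded by four axioms A--D (see \ref{axioms}). The purpose of this paper is
to give a simpler proof of the two main theorems of \cite{TZ}, which are the
following.

\begin{mainthm}\label{I}
Let $\sX$ be geometrically connected over $k$. Suppose that $\Hl^0(\sO_\sX)=k$,
or that $\sX$ has a point over a field $L/k$ which is separably generated up to a
finite extension. Consider the following cases.
\begin{enumerate}
\item $\sT=\Str(\sX)$, and $\sX$ has an fpqc covering by a Noetherian
$k^{\mathrm{perf}}$-scheme $U$.
\item $\sT=\Crys(\sX)$, and $\sX$ is an algebraic stack locally of finite type
over $k$.
\item $\operatorname{char}k>0$, $\sT=\Fdiv(\sX)$, and $\sX$ has an fpqc covering
by a Noetherian scheme $U$ all of whose residue fields are separable over $k$ up
to a finite extension.
\end{enumerate}
In each case $\sT$ is $k$-Tannakian and axioms A, B, C hold. In case $(3)$ axiom
D holds too, and the gerbe of $\sT$ is pro-smooth banded.
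\end{mainthm}

\begin{mainthm}\label{II}
In any case of Theorem \ref{I}, suppose that $\operatorname{char}k>0$ and that
$\sX$ is reduced and inflexible. Then there is a canonical equivalence of
$k$-Tannakian categories
\[
\Rep\Nori\simeq\EF(\sT_\infty).
\]
\end{mainthm}

In \cite{TZ} the category $\sX$ is also assumed quasi-compact and
quasi-separated. We will not need this.

The original proof of Theorem \ref{II}, on which recent work such as \cite{Zh}
still relies, checks the universal property of the Nori gerbe against every
finite stack. It requires an extension of Tannaka duality to stacks which are not
gerbes, a theory of \'etale quotients of finite stacks, and an approximation
argument for maps out of a limit of gerbes \cite[\S\S1--3, 5]{TZ}. We use none
of these. The equivalence is given by the formula
$V\mapsto(V|_\sX,F^{i*}V,\id)$ for $i\gg0$, and the universal property of
$\Nori$ supplies a functor in the opposite direction. The two are quasi-inverse
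because Frobenius pullback can be expressed through the tensor structure, so that
every tensor functor commutes with it.

For Theorem \ref{I} we use one property common to the three structures:
infinitesimally close maps give the same pullback (see \ref{close}). Applied to a
coefficient field, it shows that finitely presented sheaves are locally free and
that the endomorphisms of the unit object are separable over $k$. Applied to the
substitution $z\mapsto z+t$, it shows that they are algebraic over $k$. This
replaces the separate local arguments of \cite[\S6]{TZ}, the comparison with
higher diagonals, and the series of reductions by which the endomorphisms of the
unit are computed there.

Several ingredients are borrowed. The tensorial description of the Frobenius
twist is classical; for its use in abstract tensor categories see Coulembier
\cite[\S4]{Co}. The fact that Frobenius makes finite monodromy \'etale is used by
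Esnault and Hai \cite[\S3]{EHai} and underlies \cite{EH} and \cite{TZ}. The
coefficient field argument is the classical one for stratified modules (compare
\cite[\S2]{BO}), and it is used for $\Str$ in \cite{TZ}, where adically separated
local rings also appear. Other proofs of local freeness for $F$-divided sheaves,
under regularity or $F$-finiteness hypotheses, are due to dos Santos and Bhatt
(see \cite[Lemma 6]{dS} and \cite[\S2]{LZ}). Our proof of pro-smoothness follows
the strategy of \cite{dS} and \cite{TZ}, with a shorter base change step. The
further results of \cite{TZ}, such as those on the local Nori gerbe, are not
discussed here.

The paper is organized as follows. Section one concerns the Frobenius twist. In
section two we deduce Theorem \ref{II} from Theorem \ref{I}, and in section three
we prove Theorem \ref{I}. The appendix states the facts about gerbes that we
quote. No result of \cite{TZ} is used.

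\section*{Notations and Conventions}

We fix a field $k$ and write $k'=k^{\mathrm{perf}}$ for its perfect closure, so
$k'=k$ in characteristic $0$. An extension $L/k$ is \emph{separable} (resp.\
\emph{separably generated}) \emph{up to a finite extension} if $L$ is finite over
a separable (resp.\ separably generated) extension of $k$. A local ring $(R,\fm)$
is \emph{adically separated} if $\bigcap_n\fm^n=0$. Noetherian local rings are
adically separated, by Krull's theorem.

Let $\sZ$ be a category over the category $\Aff/k$ of affine $k$-schemes. A
\emph{sheaf} $M$ on $\sZ$ consists of an $A$-module $M_\eta$ for each object
$\eta$ over $\Spec A$, and of an isomorphism $f^*M_\eta\simeq M_{\eta'}$ for each
arrow $\eta'\to\eta$ over $f$, compatibly with composition. It is finitely
presented, or a vector bundle, if all the $M_\eta$ are. A global section is a
compatible family of elements $s_\eta\in M_\eta$. Cokernels, exactness and, in
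characteristic $p$, the absolute Frobenius pullback $F^*$ are understood
pointwise, that is, on each $M_\eta$. A \emph{tensor functor} is a $k$-linear,
exact, symmetric monoidal functor.

Throughout, $\sX$ is a category fibered in groupoids over $\Aff/k$ which has an
object over some field. It is \emph{connected} if $\Hl^0(\sO_\sX)$ has no
nontrivial idempotent, and \emph{geometrically connected} if this holds after
every extension of $k$. On a connected $\sX$ a vector bundle has constant rank,
since the locus where the rank has a given value defines an idempotent. We call
$\sX$ \emph{reduced} if every map from a scheme to $\sX$ factors, fpqc locally,
through a reduced scheme. Coverings of $\sX$ are representable by algebraic
spaces.

The notation $\langle V\rangle$, $\Gamma_V$, $G_V$, $\EF$ and $\Et$ is explained
in the appendix.

\section{The Frobenius twist in a Tannakian category}

In this section and the next, $k$ has characteristic $p>0$.

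\begin{defn}
For an object $V$ of a Tannakian category, or a module over a $k$-algebra, set
\[
\Fr V=\Imm\bigl((V^{\otimes p})^{S_p}\longrightarrow(V^{\otimes p})_{S_p}
=\Sym^pV\bigr).
\]
Only the symmetry, finite sums, kernels and cokernels are involved. Hence every
tensor functor commutes canonically with $\Fr$.
\end{defn}

\begin{lem}\label{twist}
Let $P$ be a finite projective module over a $k$-algebra. The map
$F^*P\to\Sym^pP$, $a\otimes e\mapsto ae^p$, is an isomorphism onto $\Fr P$.
\end{lem}
\begin{proof}
We may assume that $P$ has a basis $(e_j)$. The invariants of $P^{\otimes p}$ are
spanned by the sums over the $S_p$-orbits of basis tensors. Such a sum maps to a
monomial multiplied by the size of the orbit. This size is a multinomial
coefficient, divisible by $p$ except for the orbits $\{e_j^{\otimes p}\}$. So
$\Fr P$ is free on the elements $e_j^p$.
\end{proof}

\begin{lem}\label{etale}
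If $V$ is an essentially finite object of a $k$-Tannakian category, then
$\Fr^iV$ is \'etale for all $i\gg0$.
\end{lem}
\begin{proof}
Choose a fiber functor over an algebraically closed field $\Omega$, and let
$(a_{rs})$ be the matrix of the action of $G_V$ on the fiber of $V$. By
\ref{twist} the matrix for $\Fr^iV$ is $(a_{rs}^{p^i})$. Thus $\sO(G_{\Fr^iV})$
is an $\Omega$-subalgebra of $\sO(G_V)$ generated by $p^i$-th powers. Now
$\sO(G_V)$ is a finite product of finite local $\Omega$-algebras, so for $i\gg0$
all its $p^i$-th powers lie in $\Omega\times\dots\times\Omega$.
\end{proof}

\section{From the axioms to the Nori fundamental gerbe}

Let $\sX\to\sY$ be a functor of categories over $\Aff/k$, and set
$\sT=\Vect(\sY)$ and $L_0=\Hl^0(\sO_\sY)$. We recall the axioms of
\cite[\S5]{TZ}. They, and the remark after them, make sense in any
characteristic.

\begin{ax}\label{axioms}\leavevmode
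\begin{enumerate}
\item[A:] Every finitely presented sheaf on $\sY$ is a vector bundle.
\item[B:] Restriction $\sT\to\Vect(\sX)$ is faithful.
\item[C:] Restriction $\Hom_{L_0}(\sY,\Gamma)\to\Hom_{L_0}(\sX,\Gamma)$ is an
equivalence for every finite \'etale stack $\Gamma$ over $L_0$.
\item[D:] Every $L_0$-map from $\sY$ to a finite $L_0$-gerbe factors through a
finite \'etale one.
\end{enumerate}
\end{ax}

\begin{rmk}\label{abelian}
If a map of finite projective modules has projective cokernel, then its kernel
and image are direct summands and commute with base change. So axiom A implies
that $\sT$ is abelian, with kernels and cokernels computed pointwise.
\end{rmk}

\begin{defn}[\cite{EH}, \cite{TZ}]\label{triples}
Let $\sT_i$ be the category of triples $(E,M,\lambda)$ with $E\in\Vect(\sX)$,
$M\in\sT$ and $\lambda\colon F^{i*}E\xrightarrow{\sim}M|_\sX$. Its arrows are
pairs of maps compatible with the isomorphisms $\lambda$, and $a\in k$ acts as
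$(a,a^{p^i})$. Let $\sT_\infty$ be the direct limit of the $\sT_i$ along the
functors
\[
(E,M,\lambda)\longmapsto(E,F^*M,F^*\lambda).
\]
We write $\iota\colon\sT\simeq\sT_0\to\sT_\infty$ for the natural functor. At
level $i$ it is given by $\iota M=(M|_\sX,F^{i*}M,\id)$.
\end{defn}

The following result reduces Theorem \ref{II} to Theorem \ref{I}. Its hypotheses
are in force for the rest of the section.

\begin{thm}\label{formal}
Let $\sX$ be reduced and inflexible. Suppose that $\sT$ is $k$-Tannakian and that
axioms A and C hold. Then $\sT_\infty$ is $k$-Tannakian, and there is a canonical
tensor equivalence $\Rep\Nori\simeq\EF(\sT_\infty)$ compatible with the functors
to $\Vect(\sX)$.
\end{thm}

\begin{lem}\label{Tinfty}
The category $\sT_\infty$ is $k$-Tannakian and $(E,M,\lambda)\mapsto E$ is a
tensor functor. For $\chi=(E,M,\lambda)\in\sT_i$ there is an isomorphism
$\Fr^i\chi\to\iota M$ whose first component is $\lambda$.
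\end{lem}
\begin{proof}
Let $(\alpha,\beta)$ be an arrow of $\sT_i$. Then
$F^{i*}\Coker\alpha\simeq(\Coker\beta)|_\sX$ is a vector bundle, so the fibers of
$\Coker\alpha$ have locally constant dimension. On a reduced scheme a finitely
presented module with this property is locally free. By fpqc descent
$\Coker\alpha$ is a vector bundle. As in \ref{abelian}, the kernel and cokernel
of $\alpha$ commute with all pullbacks, including $F^*$. So $\sT_i$ is abelian,
with kernels and cokernels taken in each component, and the transition functors
are exact. Tensor products and duals are also taken in each component.

An endomorphism of the unit of $\sT_i$ is a pair $(x,x^{p^i})$ with
$x\in\Hl^0(\sO_\sX)$ and $x^{p^i}\in k$, and then $x\in k$ by \ref{nori}. A point
of $\sX$ over a field provides a fiber functor. This proves the first sentence.

By \ref{twist} we have $\Fr^i\chi=(F^{i*}E,F^{i*}M,F^{i*}\lambda)$, and
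$(\lambda,\id)$ is an isomorphism from this triple to $(M|_\sX,F^{i*}M,\id)$.
\end{proof}

\begin{defn}
A \emph{category on $\sX$} is a $k$-Tannakian category with a tensor functor
$V\mapsto V|_\sX$ to $\Vect(\sX)$. A \emph{functor on $\sX$} between two of these
is a tensor functor $\Phi$ with a monoidal isomorphism
$(\Phi V)|_\sX\simeq V|_\sX$, which we treat as an identification. An
\emph{isomorphism on $\sX$} is one which restricts to the identity under these
identifications.
\end{defn}

Restriction to $\sX$ is faithful by \ref{duality}, so all diagrams can be checked
in $\Vect(\sX)$. In particular isomorphisms on $\sX$ are unique when they exist,
and are automatically natural and monoidal. By \ref{twist} we have
$(\Fr V)|_\sX=F^*(V|_\sX)$, and for a functor $\Phi$ on $\sX$ the canonical map
$\Phi\Fr V\simeq\Fr\Phi V$ is an isomorphism on $\sX$.

The categories $\sT$, $\sT_\infty$ and $\sN=\Rep\Nori$ are categories on $\sX$.
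In $\sT$ and in $\sN$ we have $\Fr=F^*$, again by \ref{twist}.

\begin{lem}\label{final}
Let $\sC$ be a category on $\sX$.
\begin{enumerate}
\item If $\sC=\EF(\sC)$, there is a functor $\sC\to\sN$ on $\sX$, unique up to
isomorphism on $\sX$.
\item If $\sC=\Et(\sC)$, the same is true with $\sT$ in place of $\sN$.
\end{enumerate}
Consequently there is an equivalence $\theta\colon\Et(\sN)\to\Et(\sT)$ on $\sX$.
\end{lem}
\begin{proof}
Let $\sC=\Rep\Gamma$ with $\Gamma$ a finite (resp.\ finite \'etale) gerbe. By
\ref{duality} the claim is then the universal property \ref{nori} (resp.\ axiom
C). In general $\sC$ is the filtered union of the subcategories
$\langle V\rangle$, which are of this form, and the functors glue because they
are unique up to a unique isomorphism.

Tensor functors preserve \'etale objects. So we get functors on $\sX$ in both
directions between $\Et(\sN)$ and $\Et(\sT)$, and they are quasi-inverse by
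uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
Let $\sN_i\subseteq\sN$ be the Tannakian subcategory of those $V$ for which
$F^{i*}V$ is \'etale. These subcategories increase with $i$, because
$\Fr W\in\langle W\rangle$, and their union is $\sN$ by \ref{etale}. The tensor
functors
\[
\sN_i\longrightarrow\sT_i,\qquad V\longmapsto(V|_\sX,\ \theta F^{i*}V,\ \id)
\]
are compatible with the transition functors, since $\theta$ commutes with
$\Fr=F^*$. All objects of $\sN$ are essentially finite, so we obtain a functor
on $\sX$
\[
\Phi\colon\sN\longrightarrow\EF(\sT_\infty),\qquad
\text{with }\Phi W=\iota\theta W\text{ for }W\in\Et(\sN).
\]
By \ref{final} there is a functor $\Psi\colon\EF(\sT_\infty)\to\sN$ on $\sX$, and
$\Psi\Phi\simeq\id$ on $\sX$. Since $\Psi$ is faithful, $\Phi$ is fully faithful.

Let $\chi\in\EF(\sT_\infty)$. It is the kernel of a map between finite objects.
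This map, and the two isomorphisms expressing finiteness, are defined in some
$\sT_i$. So we can write $\chi=(E,M,\lambda)\in\sT_i$ with $M$ essentially
finite, because the projection $\sT_i\to\sT$ is additive, exact and monoidal.
Increasing $i$ replaces $M$ by its Frobenius pullbacks. By \ref{etale} we may
therefore assume $M=\theta W$ with $W\in\Et(\sN)$.

Put $V=\Psi\chi$, so that $V|_\sX=E$. Applying $\Psi$ to the isomorphism of
\ref{Tinfty} gives an isomorphism in $\sN$
\[
\mu\colon F^{i*}V\simeq\Psi\Fr^i\chi\longrightarrow\Psi\iota\theta W
=\Psi\Phi W\simeq W
\]
with $\mu|_\sX=\lambda$. Hence $V\in\sN_i$, and $(\id_E,\theta\mu)$ is an
isomorphism $\Phi V\to\chi$.
\end{proof}

\section{Stratified sheaves, crystals and $F$-divided sheaves}

In this section we prove Theorem \ref{I}. The characteristic of $k$ is arbitrary,
except when $F$-divided sheaves are concerned.

\begin{defn}[{\cite[\S6]{TZ}}]\label{three}
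An object of $\Xinf$ over an affine $k$-scheme $T$ is a pair
$(\xi,j\colon V\to T)$, where $j$ is a closed immersion with nilpotent ideal and
$\xi\in\sX(V)$. An arrow consists of an arrow $\xi\to\xi'$ and a compatible map
$T\to T'$. The full subcategory of those pairs for which $\xi$ extends to $T$ is
$\Xstr$. The category $\sX$ maps to both by $\xi\mapsto(\xi,\id)$.

In characteristic $p$, for a $k$-algebra $A$, let $A_i$ be the ring $A$ with
$a\in k$ acting as $a^{p^i}$. The Frobenius twists of $\sX$ are given by
$\sX^{(i)}(A)=\sX(A_i)$, and the relative Frobenius $\sX^{(i)}\to\sX^{(i+1)}$ is
induced by the $p$-th power map $A_i\to A_{i+1}$. Their direct limit is the
fibered category with
\[
\sX^{(\infty)}(A)=\varinjlim_i\sX(A_i).
\]
The categories of vector bundles on $\Xstr$, $\Xinf$ and $\sX^{(\infty)}$ are
$\Str(\sX)$, $\Crys(\sX)$ and $\Fdiv(\sX)$ respectively.
\end{defn}

From now on $\sY$ is one of these three fibered categories, $\sT=\Vect(\sY)$ and
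$L_0=\Hl^0(\sO_\sY)$.

\begin{rmk}\label{presentation}
In all three cases an object $\eta\in\sY(T)$ is represented by a universal
homeomorphism $j\colon V\to T$ and an object $\xi\in\sX(V)$, and there is a
natural arrow $\xi\to\eta$ in $\sY$ over $j$. For $\sX^{(\infty)}$ the map $j$ is
the Frobenius $\Spec A_i\to\Spec A$. If $T$ is the spectrum of an algebraically
closed field, then $j$ is an isomorphism, so $\eta$ comes from $\sX$.
\end{rmk}

\subsection{Local freeness}

\begin{lem}\label{close}
Let $\eta\in\sY(A)$, and let $f,g\colon A\to B$ be maps of $k$-algebras which
agree modulo a nilpotent ideal $J$. Then $f^*M_\eta\simeq g^*M_\eta$ for every
sheaf $M$ on $\sY$, and $f(c_\eta)=g(c_\eta)$ for every $c\in L_0$.
\end{lem}
\begin{proof}
It suffices to find an object over $B$ having an arrow to $\eta$ over $f$ and
another over $g$. If $\eta=(\xi,V\to\Spec A)$ lies in $\Xinf$ or $\Xstr$, take
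$(\xi|_W,W\to\Spec B)$ with $W=V\times_{\Spec A}\Spec B/J$. If
$\eta\in\sX^{(\infty)}(A)$ is represented by $\xi\in\sX(A_i)$, choose $n$ with
$J^{p^n}=0$ and take the image of $\xi$ under the map $A_i\to B_{i+n}$,
$a\mapsto f(a)^{p^n}=g(a)^{p^n}$.
\end{proof}

\begin{lem}\label{free}
Let $(R,\fm)$ be an adically separated local $k'$-algebra and let
$\eta\in\sY(R)$.
\begin{enumerate}
\item If $M$ is a finitely presented sheaf on $\sY$, then $M_\eta$ is free.
\item The $k'$-subalgebra of $R$ generated by the $c_\eta$, for $c\in L_0$,
injects into $R/\fm$.
\end{enumerate}
\end{lem}
\begin{proof}
As $k'$ is perfect, the field $R/\fm$ is formally smooth over $k'$
\cite[Tag 0320]{SP}. So $R/\fm^n\to R/\fm$ has a $k'$-algebra section $s$. We
apply \ref{close} to the projection $f\colon R\to R/\fm^n$ and to
\[
g\colon R\longrightarrow R/\fm\xrightarrow{\ s\ }R/\fm^n.
\]
It shows that $M_\eta/\fm^nM_\eta$ is free over $R/\fm^n$ of rank
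$r=\dim M_\eta/\fm M_\eta$. A surjection $R^r\to M_\eta$ is then bijective modulo
every $\fm^n$, so its kernel lies in $\bigcap_n\fm^nR^r=0$. It also shows that
$f=g$ on the subalgebra in (2). Since $g(\fm)=0$, an element of that subalgebra
lying in $\fm$ lies in every $\fm^n$.
\end{proof}

\begin{lem}\label{separated}
Let $(R,\fm)$ be an adically separated local $k$-algebra whose residue field is
finite over a separable extension $E/k$. Then $R'=R\otimes_kk'$ is local and
adically separated.
\end{lem}
\begin{proof}
Since $k'/k$ is purely inseparable, $R'$ is local, say with maximal ideal $\fm'$,
and $E\otimes_kk'$ is a field. The ring $R'/\fm R'$ is finite over this field, so
$\fm'^{\,e}\subseteq\fm R'$ for some $e$. Therefore
$\bigcap_n\fm'^{\,n}\subseteq\bigcap_n(\fm^n\otimes_kk')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}, axiom A]
Let $M$ be a finitely presented sheaf on $\sY$. By \ref{free}, $M$ is locally
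free on every $k'$-scheme mapping to $\sY$ whose local rings are adically
separated. By fpqc descent it remains to see that there are enough such schemes.

In case (1) the scheme $U$ is one, so $M|_\sX$ is a vector bundle. Every object
of $\Xstr(T)$ has an arrow over $\id_T$ to an object of $\sX$, so $M$ is a vector
bundle.

In case (3) we use the coverings $U^{(i)}\times_kk'\to\sX^{(i)}$. The Frobenius
of $k'$ is bijective, so $U^{(i)}\times_kk'$ is isomorphic as an abstract scheme
to $U\times_kk'$. Its local rings are thus adically separated by \ref{separated}.
Hence $M$ is a vector bundle on each $\sX^{(i)}$, and so on $\sX^{(\infty)}$.

In case (2) let $\eta=(\xi,V\to T)$. \'Etale coverings of $V$ lift to $T$, so we
may assume that $\xi$ factors through a chart $Z=\Spec P/I\to\sX$, with
$P=k[x_1,\dots,x_m]$. Lift $V\to\Spec P$ to $T$. The lift factors through
$Z_n=\Spec P/I^n$ for some $n$, which gives an arrow from $\eta$ to
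$\zeta=(Z\to\sX,\ Z\to Z_n)$. As $Z_n\times_kk'$ is Noetherian, $M_\zeta$ is
locally free, and hence so is $M_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}, axiom B]
Since $\sX$ is connected, every object of $\sT$ has constant rank by
\ref{presentation}. By \ref{abelian} this applies to the image and the cokernel
of an arrow of $\sT$. Thus
\begin{equation}\label{point}
\text{an arrow of $\sT$ which vanishes at one field-valued point of $\sX$ is
zero.}
\end{equation}
This gives axiom B. Moreover a nonzero endomorphism of the unit has a cokernel of
rank $0$, so $L_0$ is a field.
\end{proof}

\subsection{Endomorphisms of the unit}

\begin{proof}[Proof of Theorem \ref{I}, $\sT$ is $k$-Tannakian]
The category $\sT$ is rigid and abelian, and a point of $\sX$ gives a fiber
functor. We must show that $L_0=k$. If $\Hl^0(\sO_\sX)=k$ this follows from axiom
B. Otherwise we embed the field $L_0$ in $L$ by evaluating at a point of
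$\sX(L)$.

\emph{The extension $L_0/k$ is algebraic.} By hypothesis there are a
transcendence basis $S$ of $L/k$, a separable algebraic extension $E$ of $k(S)$
inside $L$, and a power $q$ of the characteristic exponent, such that
$L^q\subseteq E$. Suppose that $c\in L_0$ is transcendental over $k$. By the
exchange property some $z\in S$ is algebraic over $k_1(c)$, where
$k_1=k(S\setminus\{z\})$.

Let $\Omega$ be an algebraic closure of $L$. By Hensel's lemma the $k_1$-algebra
map $k_1(z)\to\Omega[[t]]$, $z\mapsto z+t$, extends to a map
$\tau\colon E\to\Omega[[t]]$ which is the inclusion modulo $t$. It extends
further to
\[
g\colon L\longrightarrow\Omega[[t^{1/q}]],\qquad g(a)=\tau(a^q)^{1/q},
\]
which is the inclusion modulo $t^{1/q}$. Applying \ref{close} to $g$ and the
inclusion, modulo each power of $t$, we get $g(c)=c$. So $g$ fixes $k_1(c)$, and
$g(z)=z+t$ is algebraic over $k_1(c)\subseteq\Omega$. This is absurd.

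\emph{The extension $L_0/k$ is separable.} By \ref{separated} we can apply
\ref{free}(2) to $R=L\otimes_kk'$. It shows that $L_0\otimes_kk'$ embeds in a
field, and so is reduced.

\emph{Conclusion.} The injection $L_0\otimes_k\bar k\to L\otimes_k\bar k$ factors
through $\Hl^0(\sO_{\sX\times_k\bar k})$, which has no nontrivial idempotent.
Since $L_0/k$ is separable and algebraic, this forces $L_0=k$.
\end{proof}

\subsection{\'Etale and smooth monodromy}

\begin{proof}[Proof of Theorem \ref{I}, axiom C]
Let $\Gamma$ be a finite \'etale stack over $k$, that is, the quotient of a
groupoid of finite \'etale $k$-schemes. For a universal homeomorphism
$j\colon V\to T$ the functor $j^*\colon\Gamma(T)\to\Gamma(V)$ is an equivalence,
by the topological invariance of the \'etale site \cite[VIII, 1.1]{SGA4}. With
the notation of \ref{presentation}, a map $f\colon\sX\to\Gamma$ therefore extends
to $\sY$, functorially in $f$, by the rule
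\[
\eta\longmapsto(j^*)^{-1}f(\xi).
\]
For $\sX^{(\infty)}$ this is the map
$\varinjlim\sX(A_i)\to\varinjlim\Gamma(A_i)\simeq\Gamma(A)$. Conversely, given
$g\colon\sY\to\Gamma$, the arrows $\xi\to\eta$ give natural isomorphisms
$g(\xi)\simeq j^*g(\eta)$. They identify $g$ with the extension of $g|_\sX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}, pro-smoothness and axiom D]
Let $\sY=\sX^{(\infty)}$. It is enough to show that $G_M$ is smooth for every
$M\in\sT$. Indeed pro-smoothness then follows from \ref{monodromy}. Moreover, a
map from $\sY$ to a finite gerbe $\Delta$ factors through $\Gamma_M$, where $M$
is the pullback of a tensor generator of $\Rep\Delta$. The group $G_M$ is then
finite and smooth, which gives axiom D.

Let $\Gamma=\Gamma_M$, and let $\phi\colon\sY\to\Gamma$ correspond to the
inclusion $\langle M\rangle\subseteq\sT$. Put $K=\bar k$ and write
$\Gamma_K=\mathrm BG$, with $G$ of finite type over $K$. We have to show that $G$
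is reduced.

\emph{The functor $\phi_K^*\colon\Rep G\to\Vect(\sY_K)$ is fully faithful.} By
rigidity we need that $\Hl^0(\Gamma_K,V)\to\Hl^0(\sY_K,\phi_K^*V)$ is bijective
for all $V\in\Rep G$. Let $N\in\sT$. A section of $N_K$ is a compatible family of
elements of the modules $N_\eta\otimes_kK$. Its coordinates in a $k$-basis of $K$
are sections of $N$. Almost all of them vanish at a given point, hence are zero
by \eqref{point}. So $\Hl^0(\sY_K,N_K)=\Hl^0(\sY,N)\otimes_kK$. Together with
flat base change on $\Gamma$, this proves the claim for $V=W_K$ with
$W\in\Rep\Gamma$.

An arbitrary $V$ is a quotient of $\pi^*\pi_*V$, where $\pi\colon\Gamma_K\to\Gamma$
is the projection. By \ref{duality} it is therefore a quotient of some $W_K$.
Dually, every $V$ embeds in some $W_K$, and so is the kernel of a map
$W_K\to W'_K$. The claim follows because $\Hl^0$ is left exact.

\emph{The group $G$ is reduced.} The relative Frobenius of $\sY$ is the shift
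$\varinjlim\sX(A_i)\to\varinjlim\sX(A_{i+1})$, which is an equivalence. So is its
base change $F_{\sY_K/K}$. As $K$ is perfect, pullback along the twist
$\phi_K^{(1)}$ is fully faithful, like $\phi_K^*$. The relation
\[
F_{\mathrm BG/K}\circ\phi_K\simeq\phi_K^{(1)}\circ F_{\sY_K/K}
\]
now shows that restriction of representations along $F_{G/K}\colon G\to G^{(1)}$
is fully faithful.

Let $H\subseteq G^{(1)}$ be the image of $F_{G/K}$. The scheme $G^{(1)}/H$ is of
finite type and has a single $K$-point, so it is the spectrum of a finite
$K$-algebra $Q$. Evaluation at that point is an $H$-equivariant map $Q\to K$. By
full faithfulness it is $G^{(1)}$-equivariant. So the point is fixed by
$G^{(1)}$, that is, $H=G^{(1)}$. This means that the map
$\sO(G^{(1)})\to\sO(G)$, $a\otimes b\mapsto a^pb$, is injective. Hence $G$ is
reduced.
\end{proof}

This completes the proof of Theorem \ref{I}. Theorem \ref{II} follows from it by
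\ref{formal}.

\appendix
\section{Standard facts on affine gerbes}

\begin{fact}[Tannaka duality, {\cite[\S\S1--3]{De}}]\label{duality}
The $k$-Tannakian categories are exactly the categories
$\Rep\Gamma=\Vect(\Gamma)$ with $\Gamma$ an affine gerbe over $k$. The groupoid
$\Gamma(A)$ is naturally equivalent to that of tensor functors
$\Rep\Gamma\to\Vect(A)$, and these functors are faithful if $A\neq0$. Applying
this to each object of a category $\sZ$ over $\Aff/k$ identifies
$\Hom_k(\sZ,\Gamma)$ with the groupoid of tensor functors
$\Rep\Gamma\to\Vect(\sZ)$. Every quasi-coherent sheaf on $\Gamma$ is a filtered
union of vector bundles \cite[3.9]{De}.
\end{fact}

\begin{fact}[Monodromy, {\cite[III, 3.3]{Saa}}]\label{monodromy}
Let $\sC$ be $k$-Tannakian, with a fiber functor $\omega$ over a field. An object
$V$ generates a Tannakian subcategory $\langle V\rangle=\Rep\Gamma_V$, stable
under subquotients. The gerbe $\Gamma_V$ is of finite type, and every affine
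gerbe of finite type has such a tensor generator. The automorphism group of
$\omega$ in $\Gamma_V$ is the image $G_V$ of
$\underline{\mathrm{Aut}}^\otimes(\omega)$ in $\GL(\omega V)$, and
$\underline{\mathrm{Aut}}^\otimes(\omega)=\varprojlim G_V$. The gerbe of $\sC$ is
\emph{pro-smooth banded} if this group is a limit of smooth groups.

Whether $G_V$ is smooth, finite or \'etale does not depend on $\omega$, and
$\Gamma_V$ is finite (resp.\ finite \'etale) exactly when $G_V$ is. We call $V$
\emph{\'etale} if $G_V$ is finite \'etale. Such objects form a Tannakian
subcategory $\Et(\sC)$. For a tensor functor $\Phi$ and compatible fiber
functors, $G_{\Phi V}$ is a closed subgroup of $G_V$.
\end{fact}

\begin{fact}[Essentially finite objects]\label{efin}
An object $V$ is \emph{finite} if $f(V)\simeq g(V)$ for two distinct polynomials
$f,g\in\mathbb N[t]$, and \emph{essentially finite} if it is the kernel of a map
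between finite objects. In a Tannakian category $\sC$ an object $V$ is
essentially finite if and only if $G_V$ is finite, and such objects form a
Tannakian subcategory $\EF(\sC)$. This is \cite[Theorem 7.9]{BV} in the special
case of an affine gerbe, the only case we use.
\end{fact}

\begin{fact}[The Nori gerbe, {\cite[Proposition 5.4, Theorem 5.7]{BV}}]
\label{nori}
The category $\sX$ is \emph{inflexible} if every map from it to a finite stack
over $k$ factors through an affine gerbe. In that case $k$ is the only finite
$k$-subalgebra of $\Hl^0(\sO_\sX)$. Moreover there is a map to a profinite gerbe
$\sX\to\Nori$ such that $\Hom_k(\Nori,\Gamma)\to\Hom_k(\sX,\Gamma)$ is an
equivalence for every finite stack $\Gamma$ over $k$.
\end{fact}

\begin{thebibliography}{SGA4}

\bibitem[BO]{BO} P. Berthelot and A. Ogus, \emph{Notes on crystalline
cohomology}, Princeton University Press, 1978.

\bibitem[BV]{BV} N. Borne and A. Vistoli, \emph{The Nori fundamental gerbe of a
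fibered category}, J. Algebraic Geom. \textbf{24} (2015), 311--353.

\bibitem[Co]{Co} K. Coulembier, \emph{Tannakian categories in positive
characteristic}, Duke Math. J. \textbf{169} (2020); arXiv:1812.02452.

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck
Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem[dS]{dS} J. P. P. dos Santos, \emph{Fundamental group schemes for
stratified sheaves}, J. Algebra \textbf{317} (2007), 691--713.

\bibitem[EHa]{EHai} H. Esnault and P. H. Hai, \emph{Two small remarks on Nori
fundamental group scheme}, arXiv:0905.2303.

\bibitem[EHo]{EH} H. Esnault and A. Hogadi, \emph{On the algebraic fundamental
group of smooth varieties in characteristic $p>0$}, Trans. Amer. Math. Soc.
\textbf{364} (2012), 2429--2442.

\bibitem[Gie]{Gie} D. Gieseker, \emph{Flat vector bundles and the fundamental
group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{2}
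(1975), 1--31.

\bibitem[LZ]{LZ} A. Langer and L. Zhang, \emph{$F$-divided bundles on normal
$F$-finite schemes}, arXiv:2510.10582.

\bibitem[Saa]{Saa} N. Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture
Notes in Math. 265, Springer, 1972.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie
des topos et cohomologie \'etale des sch\'emas}, Tome 2, Lecture Notes in Math.
270, Springer, 1972.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TZ]{TZ} F. Tonini and L. Zhang, \emph{Algebraic and Nori fundamental
gerbes}, J. Inst. Math. Jussieu \textbf{18} (2019), 855--897; arXiv:1605.01332.

\bibitem[Zh]{Zh} L. Zhang, \emph{Generalized $F$-divided sheaves on root stacks},
arXiv:2612.20506.

\end{thebibliography}

\end{document}
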